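# Arbitrarily long and exact localization of inter-site dimers in two-dimensional lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core bosons with hopping $J$ and strong inter-site interactions $V$ bind into dimers, which can have a flat band when single particles have none. The resulting localization is known to last for a time $V/J^2$ in the triangular lattice and $V^3/J^4$ in the honeycomb lattice. We prove that it can be made arbitrarily long and arbitrarily complete. For nearest-neighbor interactions, in any lattice with coordination number $z$ and shortest loop of length $g\ge5$, flat-band dimers stay localized up to times of order $V^{g-3}/J^{g-2}$. We construct periodic two-dimensional lattices with any $z\geq 3$ and arbitrarily large $g$, in which all single-particle bands are dispersive and a fraction $1-2/z$ of the dimer states is localized. A honeycomb bilayer already reaches $V^7/J^8$. The effect extends to longer clusters and to finite density. For dipolar interactions, we give a planar lattice without single-particle flat bands in which dimers remain localized forever, at every $V/J$.

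---

Isolated lattice gases cannot dissipate a large interaction energy. Repulsion therefore binds particles, either on one site [1] or on neighboring sites [2]. Neighboring bound pairs have been observed in spin chains [3], and the required inter-site interactions are available with magnetic atoms [4].

A nearest-neighbor dimer lives on the bonds of the lattice. It may thus have a flat band [5] that is absent for unpaired particles (singlons). Jackson and Samson found such bands in a truncated pair space [6], and Salerno *et al.* showed that honeycomb dimers move in a kagome lattice [7]. Li, Dhar, Deng and Santos [8] showed that in the triangular lattice one third of a dimer projects onto a flat band, which broadens at order $J^2/V$. They also noted that in the honeycomb lattice the broadening starts at order $J^4/V^3$. To our knowledge, this is the slowest decay reported for flat-band dimers in an untuned two-dimensional (2D) lattice with dispersive singlons. Other routes to immobile bound states use an added pair hopping [9], flat single-particle bands [10], or tuned amplitudes [11,12]. Compact interacting states have also been built directly in configuration space [13,14].

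In this Letter, we show that neither the weight $1/3$ nor the lifetime is a limit. With uniform hopping and dispersive singlons, the localized weight can approach one, and the lifetime can exceed any prescribed power of $V/J$. The reason is that a flat-band dimer can move only by a process in which its two particles encircle a loop. Our argument combines line-graph flat bands [15] with the symmetry of trees. Loops play a related role for holes in antiferromagnets [16], where tree-like string models also give flat pair bands [17]. We then turn to polar gases and obtain exact localization in a depleted square lattice. Proofs not given in the text are in the Supplementary Material.

***Model.—*** We consider hard-core bosons with

$$
H=-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+\mathrm{H.c.})+V\sum_{\langle ij\rangle}n_in_j ,\qquad J,V>0, \tag{1}
$$

and set $\hbar=1$. The lattice is infinite and every site has $z\ge3$ neighbors, so Eq. (1) is also an XXZ model in a uniform field. The shortest loop has length $g\ge5$ (the girth). The Bethe lattice has $g=\infty$.

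For two particles, $H=VP-JA$. Here $P$ projects on the dimer states $|e\rangle$, one per bond $e$. The operator $A$ moves one particle by one step, and $\|A\|\le 2z$. We write $Q=1-P$ and $\xi=2zJ/V$.

***Flat-band dimers.—*** For a normalizable function $\phi$ on the bonds, let $(B\phi)(i)=\sum_{e\ni i}\phi(e)$. The flat-band space is $\mathcal F=\ker B$, with projector $\Pi$. For the honeycomb lattice, it is the kagome flat band of Refs. [7,8].

The operator $W_n=PA(QA)^{n-1}P$ counts sequences of $n$ hops in which a dimer breaks and first reforms at the last hop. Let $C$ be the operator on bonds with

$$
\langle e'|C|e\rangle=\sum_{\text{loops of length }g\text{ through }e,e'}\binom{g-2}{a-1}\qquad(e'\ne e) \tag{2}
$$

and zero diagonal, where $e'$ lies $a$ steps from $e$ along the loop.

**Lemma.** *There are numbers $0\le w_n\le(2z)^n$, depending only on $z$ and $n$, such that for all $\phi\in\mathcal F$*

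$$
W_n\phi=w_n\phi\quad(n\le g-3),\qquad W_{g-2}\phi=(w_{g-2}+C)\phi .
$$

*They vanish for odd $n$, and $w_2=2z-4$.*

Thus the interference that flattens the band at second order persists at every order below $g-2$.

**Theorem 1.** *Let $\xi<1$. There is an energy $E\geq V$ such that every normalized $\phi\in\mathcal F$ obeys, at all times,*

$$
\|e^{-iHt}\phi-e^{-iEt}\phi\|\le\delta(t)\equiv\sqrt{2z-4}\left[\frac{2J}{V(1-\xi)}+J|t|\,\xi^{\,g-3}\right]. \tag{3}
$$

*In the Bethe lattice the second term is absent, and every $\phi\in\mathcal F$ is the dimer component of an exact eigenstate of energy $E$.*

*Proof.* For any bond function $\phi$ and any $E\ge V$, set $\chi_n=(-J/E)^n(QA)^n\phi$ and $\Psi_m=\sum_{n=0}^m\chi_n$. Splitting $A=QA+PA$ gives

$$
-JA\chi_n=E\chi_{n+1}+E(-J/E)^{n+1}W_{n+1}\phi .
$$

The sum over $n$ telescopes:

$$
(H-E)\Psi_m=\Big[V-E+E\sum_{n=1}^{m+1}(-J/E)^nW_n\Big]\phi+E\chi_{m+1}. \tag{4}
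$$

Now take $\phi\in\mathcal F$ and $m=g-3$, and let $E$ solve

$$
E=V+\sum_{n=2}^{g-3}w_n\frac{J^n}{E^{n-1}}. \tag{5}
$$

For $E\ge V$ the right side is continuous, decreasing and at least $V$, so there is a unique such solution. By the Lemma, only the last order survives in Eq. (4):

$$
(H-E)\Psi_m=E(-J/E)^{g-2}A(QA)^{g-3}\phi .
$$

There are no triangles, so $A\phi=QA\phi$ and $\|A\phi\|^2=w_2$. Hence

$$
\|(H-E)\Psi_m\|\le\sqrt{w_2}\,J\xi^{g-3},\qquad \|\Psi_m-\phi\|\le\frac{\sqrt{w_2}\,J}{V(1-\xi)}. \tag{6}
$$

Equation (3) follows from $\|(e^{-iHt}-e^{-iEt})\Psi_m\|\le|t|\,\|(H-E)\Psi_m\|$ and the triangle inequality. For $g=\infty$ all series converge geometrically, and $(H-E)\Psi_\infty=0$. ∎

Consider a dimer prepared on a single bond $e$. Its flat-band weight is $p_e=\langle e|\Pi|e\rangle$, and we set $\phi_e=\Pi|e\rangle/\sqrt{p_e}$. Equation (3) gives $|\langle\phi_e|e^{-iHt}|e\rangle|\ge\sqrt{p_e}-\delta(t)$. The probability $\mathcal P_X$ of finding the dimer in a set of bonds $X$, with projector $1_X$, therefore satisfies

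$$
\sqrt{\mathcal P_X(t)}\ \ge\ \sqrt{p_e}-\|(1-1_X)\phi_e\|-\delta(t). \tag{7}
$$

The middle term does not depend on $V$ or $t$, and it vanishes as $X$ grows. For $V\gg J$, a weight $p_e$ thus stays in a fixed region for all $t\ll V^{g-3}/J^{g-2}$.

***Motion around the shortest loops.—*** The dynamics on that time scale can also be determined.

**Theorem 2.** *Let $g$ be finite, and let $E'$ solve Eq. (5) with the term $n=g-2$ included. Set $t=\tau V^{g-3}/J^{g-2}$. Then for fixed $\tau$ and $\phi\in\mathcal F$,*

$$
\lim_{V/J\to\infty}e^{-i(H-E')t}\phi=e^{-i(-1)^g\tau D}\phi,\qquad D=\Pi C\Pi .
$$

For the honeycomb lattice, let $k_i=\vec K\cdot\vec a_i$, where $\vec a_1,\vec a_2,\vec a_3$ are shortest lattice vectors with zero sum. Then

$$
D(\vec K)=\frac{8\sum_{i<j}\cos(k_i-k_j)-2\sum_i\cos k_i-6\sum_i\cos2k_i}{3-\sum_i\cos k_i}. \tag{8}
$$

This equals $8$ at the zone corner and $-6$ at the midpoint of a zone edge. It is the explicit form of the fourth-order motion anticipated in Ref. [8], and it shows that the exponent in Theorem 1 cannot be improved in general.

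***Layered lattices.—*** Large girth is compatible with 2D periodicity. Take sites $(\vec r,\sigma,m)$, with $\vec r\in\mathbb Z^2$, sublattice $\sigma\in\{\alpha,\beta\}$ and layer $m=1,\dots,M$. Choose $z$ distinct vectors $\vec s_i\in\mathbb Z^2$ whose differences generate $\mathbb Z^2$. Join $(\vec r,\alpha,m)$ to $(\vec r+\vec s_i,\beta,U_{\vec r,i}m)$, where the $U_{\vec r,i}$ are permutations of the layers, periodic in $\vec r$. For $\vec s_i=(0,0),(1,0),(0,1)$, this is a stack of honeycomb lattices in which some bonds change layer.

**Theorem 3.** *In every layered lattice, all singlon bands are dispersive, and the average of $p_e$ over a unit cell is $1-2/z$. For every $z\ge3$, there are layered lattices of arbitrarily large girth.*

Together with Eq. (7), this is our main result. For any $\epsilon>0$ and any $n$, there is a periodic 2D lattice without singlon flat bands in which, for large $V/J$, a dimer placed on a suitable bond stays in a fixed region with probability above $1-\epsilon$ until $t=(V/J)^n/J$.

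Few layers are needed for a large gain. Take two honeycomb layers, and exchange them across a periodic set of bonds that meets each hexagon once. This bilayer has $g=10$. Its $D$ has a dispersive band, so the scale $V^7/J^8$ is sharp. At $V=30J$, Eq. (3) gives $\delta(t)\le0.12+1.9\times10^{-5}J|t|$. Three layers, shifted cyclically by one step around each hexagon, give $g=12$.

| Lattice | Flat-band weight | Localization time |
|---|---|---|
| Triangular [8] | $1/3$ | $V/J^2$ |
| Honeycomb [7,8] | $1/3$ | $V^3/J^4$ |
| Honeycomb bilayer | $1/3$ | $V^7/J^8$ |
| Honeycomb trilayer | $1/3$ | at least $V^9/J^{10}$ |
| General layered lattice | $1-2/z$ | at least $V^{g-3}/J^{g-2}$ |
| Bethe | $1-2/z$ | $\infty$ |

***Larger clusters.—*** Longer clusters can rearrange at low order in $J/V$. They are nevertheless pinned, with a probability that tends to one exponentially with their length.

**Theorem 4.** *Prepare $N=2n\ge4$ particles along a path with central bond $e$. Let $\mathcal P(t)$ be the probability that they form a connected cluster covering $e$. Suppose $m=\lfloor(g-1)/2\rfloor-N\ge1$. There is a constant $c=c(z,N)$ such that, for $V>cJ$,*

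$$
\sqrt{\mathcal P(t)}\ \ge\ 1-(z-1)^{1-n}-cJ/V-cJ|t|\,(cJ/V)^m .
$$

*In the Bethe lattice the last term is absent.*

In the Bethe lattice, Theorems 1 and 4 reflect the special and cuspidal representations of the symmetry group of a tree [18]. Our proofs do not use that theory.

***Many-body dynamics.—*** Layered lattices are bipartite, so alternating signs around a shortest loop give a compact state in $\mathcal F$. Its dressed version $\Psi_{g-3}$ is compact as well. Such dimers can be placed at finite density.

**Corollary.** *Take a layered lattice with $g\ge5$, on a large torus, and let $\xi<1$. There is a product state of localized dimers, at a positive density independent of $V/J$ and of the system size, in which every local observable obeys*

$$
|\langle O(t)\rangle-\langle O(0)\rangle|\le c\,\|O\|\,\xi^{g-3}J|t|\,(1+J|t|)^2 .
$$

*The constant $c$ depends only on the lattice structure and on the support of $O$.*

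The density pattern is therefore frozen for $Jt\ll(V/J)^{(g-3)/3}$, which is again an arbitrarily high power.

***Polar gases in planar lattices.—*** We now allow long-range interactions, such as $V/r^3$. In the triangular, diamond and square lattices of Ref. [8], no choice of interaction gives exact localization of a bound dimer.

**Theorem 5.** *Take a triangular lattice with hopping $J\neq0$ along two directions and any real $J_H$ along the third. The case $J_H=0$ covers the diamond and square lattices. Let the pair interaction $U(\vec r)$ vanish at infinity. Then two hard-core bosons have no normalizable eigenstate with energy outside the two-singlon continuum.*

Removing sites changes this conclusion. In the square lattice, keep the lines $x\in6\mathbb Z$ and $y\in7\mathbb Z$. In each $6\times7$ cell, keep also the site $(3,1)$ and the block

$$
o=(3,2),\quad a=(4,2),\quad b=(3,3),\quad c=(4,3),\quad d=(3,4),\quad f=(4,4).
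$$

All remaining nearest neighbors are joined by the same hopping $J$.

**Theorem 6.** *All singlon bands of this lattice are dispersive. For every $J$ and every interaction $U(r)$ that depends only on distance, each block carries the exact eigenstate*

$$
|\chi\rangle=\frac{1}{\sqrt7}\big(|ac\rangle-|bc\rangle-|cf\rangle+2|df\rangle\big), \tag{9}
$$

*with energy $U(1)$. A dimer prepared on the bond $df$ is found on these four bonds with probability at least $4/7$ at all times.*

*Proof.* The four configurations have the same interaction energy $U(1)$, and hopping acts on them as

$$
\begin{aligned}
A|ac\rangle&=|ab\rangle+|af\rangle+|oc\rangle, & A|bc\rangle&=|ab\rangle+|bf\rangle+|oc\rangle+|cd\rangle,\\
A|cf\rangle&=|af\rangle+|bf\rangle+|cd\rangle, & A|df\rangle&=|bf\rangle+|cd\rangle .
\end{aligned}
$$

Hence $A|\chi\rangle=0$. The overlap $|\langle\chi|e^{-iHt}|df\rangle|^2=4/7$ is then conserved, which gives the probability bound. The singlon bands are treated in the Supplementary Material. ∎

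The state (9) is a configuration-space cage in the sense of Refs. [13,14]. Its translates form an exactly flat dimer band, with no tuned amplitude and with the full dipolar tail included.

***Conclusions.—*** For nearest-neighbor interactions, flat-band dimers survive for a time that grows exponentially with the length of the shortest loop. In periodic 2D lattices with dispersive singlons, both the localized weight and the power of $V/J$ in the lifetime can be raised at will. In a depleted square lattice the localization is exact, also for dipolar interactions.

The two mechanisms have different scopes. The first covers most dimer states when $z$ is large, but our periodic examples need several layers and we have not treated a dipolar tail. The second is planar and tolerates any isotropic tail, but it supplies one state per cell. We do not claim that the exponents in Theorem 4 and the Corollary are optimal.

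---

# Supplementary Material

***Hopping sequences (Lemma).—*** Unfold the lattice into its covering tree $T$, the Bethe lattice of coordination $z$, with projection $\pi$. Once the initial bond is lifted to $T$, every sequence of hops lifts uniquely.

A path of length $d\le g-1$ in $T$ projects to a self-avoiding path. If $2\le d\le g-2$, its ends are not neighbors in the lattice, since that would close a loop shorter than $g$. After $k$ hops, the lifted particles are at distance at most $k+1$. So for $k\le g-3$, they coincide or are neighbors in the lattice exactly when they are in $T$. For $n\le g-3$, the sequences counted by $W_n$ therefore correspond one to one with those in the tree:

$$
(W_n\phi)(e)=\sum_{\tilde e'}W_n^T(\tilde e,\tilde e')\,\phi(\pi\tilde e'), \tag{S1}
$$

where $\tilde e$ is any lift of $e$.

By the symmetry of $T$, the entry $W_n^T(\tilde e,\tilde e')=c_{n,\ell}$ depends only on the number $\ell$ of steps between the two bonds. Let $S_\ell$ be the sum of $\phi(\pi\tilde e')$ over the bonds $\ell$ steps from $\tilde e$, so that $S_0=\phi(e)$. The condition $B\phi=0$ at the two ends of $\tilde e$ gives $S_1=-2\phi(e)$. Applied at the outer end of each bond $\ell\geq1$ steps away, it gives $S_{\ell+1}=-S_\ell$. Equation (S1) becomes $W_n\phi=w_n\phi$, with the finite sum

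$$
w_n=c_{n,0}+2\sum_{\ell\ge1}(-1)^\ell c_{n,\ell}.
$$

In $T$, the function $(1-z)^{-\ell}$ lies in $\mathcal F$. Its squared norm is $z/(z-2)$, and it is proportional to $\Pi|\tilde e\rangle$, so $p_e=1-2/z$ there. In particular $w_n$ is an eigenvalue of $W_n^T$, and $|w_n|\le(2z)^n$.

Each hop in $T$ changes the parity of the distance, so $w_n=0$ for odd $n$. For even $n$, the operator $W_n^T=PAQ(QAQ)^{n-2}QAP$ is nonnegative, so $w_n\ge0$. Finally, $c_{2,0}=2(z-1)$ and $c_{2,1}=1$. This gives $w_2=2z-4$, and on all bond functions

$$
W_2-w_2=B^\dagger B. \tag{S2}
$$

For $n=g-2$ there is one further possibility. The lifted particles may end at distance $g-1$, with the path between them projecting onto a loop of length $g$ minus one bond. Every hop must then increase the distance. To reach the bond $a$ steps along the loop, one particle makes $a-1$ hops and the other makes $g-a-1$, in any order. This gives Eq. (2). ∎

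***Slow dynamics (Theorem 2).—*** Let $\Psi[\phi]$ denote $\Psi_\infty$ at energy $E'$, and define

$$
\Lambda=(-1)^g\,\frac{V^{g-3}}{J^{g-2}}\,(H-E').
$$

As $V/J\to\infty$, we have $E'/V\to1$ and $\Psi[\phi]\to\phi$. For $\phi\in\mathcal F$, Eq. (4) and the Lemma give $\Lambda\Psi[\phi]\to C\phi$. For an arbitrary bond function $\eta$, Eqs. (4) and (S2) give $(V/J^2)(H-E')\Psi[\eta]\to B^\dagger B\eta$. Since $g\ge5$, the vector

$$
\Phi=\Psi\big[\phi-(-1)^g(J/V)^{g-4}\eta\big]
$$

satisfies $\Phi\to\phi$ and $\Lambda\Phi\to C\phi-B^\dagger B\eta$.

The range of $B^\dagger B$ is dense in the orthogonal complement of $\mathcal F$ among bond functions. We can thus choose $\eta$ so that the last limit is arbitrarily close to $\Pi C\phi=D\phi$. Because $\|(\Lambda\pm i)^{-1}\|\le1$, it follows that $(\Lambda\pm i)^{-1}(D\pm i)\phi\to\phi$. The resolvents of $\Lambda$ therefore converge strongly on $\mathcal F$ to those of $D$.

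The space $\mathcal F$ is invariant under $D$. By the Stone–Weierstrass theorem, $F(\Lambda)\phi\to F(D)\phi$ for every continuous $F$ vanishing at infinity. Take $F=1$ on the bounded spectrum of $D$, and apply this both to $F(s)$ and to $e^{\mp i\tau s}F(s)$. The theorem follows. ∎

***Honeycomb dispersion.—*** Orient all bonds from sublattice $\alpha$ to $\beta$. For a hexagon $h$, let $\phi_h$ be $+1$ on its counterclockwise bonds and $-1$ on its clockwise bonds. These states span $\mathcal F$. They have squared norm $6$, and overlap $-1$ for adjacent hexagons.

The weights in Eq. (2) are $1,4,6,4,1$. The contribution of a hexagon to $C$ annihilates its own $\phi_h$. Between two of its neighbors that are $a$ steps apart, it contributes $(-1)^a\binom4{a-1}$. First, second and third neighbor hexagons have two, two and one common neighbors, respectively. Hence $\langle\phi_{h'}|C|\phi_h\rangle=-2,\ 8,\ -6$ in these three cases, and zero otherwise. The ratio of the Fourier transforms of $C$ and of the overlap is Eq. (8).

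***Layered lattices (Theorem 3).—*** *Singlons.* The Bloch matrix is a Laurent polynomial in $e^{iK_x}$ and $e^{iK_y}$. A flat band would have a polynomial eigenvector, and hence a finitely supported eigenstate $\psi$.

Choose a linear function $\ell$ that is injective on $\mathbb Z^2$, and a number $\mu$ strictly between the smallest and the largest $\ell(\vec s_i)$. Assign the height $\ell(\vec r)$ to $\alpha$ sites and $\ell(\vec r)-\mu$ to $\beta$ sites. Let $v$ be a highest site with $\psi(v)\ne0$. If $v$ is an $\alpha$ site, follow its bond with the largest $\ell(\vec s_i)$. Otherwise follow the one with the smallest. The site reached is higher than $v$, and so are all its other neighbors. The eigenvalue equation at that site forces $\psi(v)=0$, a contradiction.

*Weight.* A cell with $N_s$ sites has $zN_s/2$ bonds. We have $BB^\dagger=z+A_1$, where $A_1$ is the singlon adjacency matrix. As $A_1$ has no flat band, $B(\vec K)$ has rank $N_s$ for almost every $\vec K$. Thus $\operatorname{Tr}\Pi(\vec K)=(z/2-1)N_s$, and the mean of $p_e$ is $1-2/z$.

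*Girth.* Free groups are residually finite. For any $g_0$, there is therefore a finite group with elements $\gamma_1,\dots,\gamma_z$ such that no nonempty reduced word in them of length below $g_0$ equals the identity. Label the layers by this group, and let $U_{\vec r,i}$ be left multiplication by $\gamma_i$. A loop of length $2k$ gives a relation

$$
\gamma_{i_{2k}}^{-1}\gamma_{i_{2k-1}}\cdots\gamma_{i_2}^{-1}\gamma_{i_1}=1
$$

with consecutive indices distinct. This word is reduced, so $2k\ge g_0$. If the lattice is disconnected, any one component is again a periodic layered lattice. ∎

***Bilayer and trilayer.—*** A loop projects to a closed non-backtracking walk in the honeycomb lattice. If that walk repeats a site, it splits into two closed walks of length at least $6$ each. A walk shorter than $12$ is therefore simple, and it bounds either one hexagon (length $6$) or two (length $10$). The layer shifts by one or two steps, respectively. In the bilayer only the second walk closes, so $g=10$. In the trilayer neither closes, but the boundary of three hexagons around a site does, so $g=12$.

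In the bilayer, the layer-symmetric lifts $\tilde\phi_h$ span one band invariant under $D$. Take $h$ and $h'$ three steps apart on a straight line. The only loops of length $10$ that share a bond with both are the two lifts of the boundary of the two hexagons between them. The shared bonds are opposite, so

$$
|\langle\tilde\phi_{h'}|D|\tilde\phi_h\rangle|=2\binom84\ne0,\qquad \langle\tilde\phi_{h'}|\tilde\phi_h\rangle=0 .
$$

Hence $D$ is not constant on this band.

***Linear clusters (Theorem 4).—*** Constants here depend only on $z$ and $N$. We first work in the tree, with $e=(u,v)$.

Let $S_u$ be the average over all symmetries that fix $u$ and every site on the $v$ side of $e$. Define $S_v$ likewise. These are commuting projectors, and they commute with $H$. Set $R=(1-S_u)(1-S_v)$.

A configuration with no particle beyond $u$ is fixed by $S_u$, and similarly for $v$. States in the range of $R$ therefore have particles beyond both ends of $e$. Any connected cluster occurring in them belongs to the finite set $X$ of connected clusters covering $e$.

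Let $|c_0\rangle$ be the initial chain and $\phi=R|c_0\rangle$. Each half of the chain has $(z-1)^{n-1}$ distinct images under the symmetries, so

$$
\|\phi\|=1-(z-1)^{1-n}\ge\tfrac12 .
$$

Write $H=VN_b-JA$, where $N_b$ counts occupied bonds and $\|A\|\le Nz$. In a tree $N_b\le N-1$, with equality exactly for connected clusters. Let $P$ now project on those clusters, and let $P_H$ be the spectral projector of $H$ for energies within $NzJ$ of $(N-1)V$. The Riesz formula gives $\|P_H-P\|=O(J/V)$, and both projectors commute with $R$.

For large $V/J$, the projector $P_HR$ thus has the same finite rank as $PR$. Its range is spanned by orthonormal eigenstates $\Psi_j$ with energies $E_j$, and

$$
\phi=\sum_j\alpha_j\Psi_j+O(J/V).
$$

With $G_j=(1-P)/(E_j-VN_b)$, the eigenvalue equation gives

$$
\Psi_j=\sum_{k\ge0}(-JG_jA)^kP\Psi_j,\qquad \|JG_jA\|=O(J/V),
$$

and $P\Psi_j$ is supported on $X$.

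Truncate this series at $k=m$. The discarded part is $O[(cJ/V)^{m+1}]$ and $\|H-E_j\|=O(V)$. The truncated state therefore solves the eigenvalue equation up to $O[J(cJ/V)^m]$.

That state and its image under $H$ involve only sites within distance $\rho=N-1+m$ of the ends of $e$. Since $2\rho+2<g$, these sites form a tree in the actual lattice too. The truncated states can thus be copied to it with the same error. Consequently $e^{-iHt}\phi$ is supported on $X$, up to an error of norm $O(J/V)+O[J|t|(cJ/V)^m]$.

Finally, $\langle e^{-iHt}\phi|e^{-iHt}c_0\rangle=\|\phi\|^2$. The Cauchy–Schwarz inequality gives the stated bound. In the Bethe lattice no truncation is needed. ∎

***Finite density (Corollary).—*** Choose a periodic family of shortest loops $\gamma$ whose neighborhoods $\Omega_\gamma$ of radius $g-1$ are disjoint. Let $\Psi_\gamma$ be the normalized dressed state of the alternating function on $\gamma$, and let $\Phi$ be their product.

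Set $r_\gamma=(H-\langle H\rangle_{\Psi_\gamma})\Psi_\gamma$. This vector is orthogonal to $\Psi_\gamma$, and Eq. (6) gives $\|r_\gamma\|\le\sqrt{w_2}J\xi^{g-3}$. Its particles stay within distance $g-2$ of $\gamma$, so they neither block nor interact with other dimers. Define on $\Omega_\gamma$ the operator

$$
\kappa_\gamma=|r_\gamma\rangle\langle\Psi_\gamma|+\mathrm{H.c.}
$$

Then $\Phi$ is an exact eigenstate of $H-\sum_\gamma\kappa_\gamma$, and hence

$$
\Big|\frac{d}{dt}\langle O(t)\rangle\Big|\le\sum_\gamma\|[\kappa_\gamma,O(t)]\| .
$$

The interaction terms commute with one another. In their interaction picture, each hopping term has bounded range and norm $J$, and the support of $O$ grows by at most one site. The Lieb–Robinson bound [19] then gives

$$
\|[\kappa_\gamma,O(t)]\|\le c\,\|r_\gamma\|\,\|O\|\min\{1,\,e^{c'J|t|-c''d_\gamma}\},
$$

where $d_\gamma$ is the distance from $O$ to $\gamma$, and the constants do not depend on $V$. The sum over $\gamma$ in two dimensions contributes a factor $O[(1+J|t|)^2]$. Integrating over time proves the Corollary. ∎

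***Triangular, diamond and square lattices (Theorem 5).—*** We adapt Thomas's complex-momentum argument [20]. Let $\vec s_1$ and $\vec s_2$ carry the hopping $J_1=J_2=J$, and let $\vec s_3=\vec s_1+\vec s_2$ carry $J_3=J_H$. At total momentum $\vec K$, with $k_i=\vec K\cdot\vec s_i$, the relative motion is governed by $H_0(\vec K)+U$, where

$$
H_0(\vec K)=-\sum_i2J_i\cos(k_i/2)\,X_i .
$$

Here $X_i$ is the sum of the shifts by $\pm\vec s_i$, compressed to even functions that vanish at $\vec r=0$. The operator $U$ is compact.

Suppose $E$ is an eigenvalue outside the continuum. Then $E-H_0(\vec K)$ is definite for all real $\vec K$. The operator

$$
\mathcal M(\vec K)=1-U\,[E-H_0(\vec K)]^{-1}
$$

is singular on a set of positive measure. By analyticity, it is singular for all real $\vec K$.

Restrict to the line $k_1=-k_2=\pi+\zeta$, $k_3=0$, on which

$$
H_0=-2J_HX_3+2J\sin(\zeta/2)\,X,\qquad X=X_1+X_2 .
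$$

The operator $\Theta=E+2J_HX_3$ is definite, as seen at $\zeta=0$. Take it positive; the other sign is identical. For $\zeta=i\kappa$ and $\theta=2J\sinh(\kappa/2)$, the inverse

$$
(E-H_0)^{-1}=\Theta^{-1/2}\big(1-i\theta\,\Theta^{-1/2}X\Theta^{-1/2}\big)^{-1}\Theta^{-1/2} \tag{S3}
$$

exists for all real $\kappa$. Thus $\mathcal M$ is analytic on a connected neighborhood of the real and imaginary $\zeta$ axes. It is singular on the real axis, so by the analytic Fredholm theorem [21] it is singular throughout this neighborhood.

However, $X$ has no kernel. If $X\psi=0$, the Fourier transform of $\psi$ is a constant divided by $\cos p_1+\cos p_2$. This is square integrable only if the constant vanishes. The operator (S3) and its adjoint therefore tend strongly to zero as $\kappa\to\infty$. Since $U$ is compact, $\mathcal M\to1$ in norm, a contradiction. ∎

***Singlons in the depleted square lattice (Theorem 6).—*** The unit cell consists of a junction, a vertical link with six sites, and a horizontal link with five sites. From the middle of the horizontal link hangs a seven-site branch, formed by $(3,1)$ and the block.

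We use characteristic polynomials of adjacency matrices in the variable $\lambda$, with $u=\lambda^2$. Paths with two, five and six sites have

$$
L_2=u-1,\qquad L_5=\lambda(u-1)(u-3),\qquad L_6=u^3-5u^2+6u-1 .
$$

The block, and the block without $o$, have

$$
\Delta=(u-1)(u^2-6u+1),\qquad \Delta'=\lambda(u^2-5u+2).
$$

Expanding along the connecting bonds, the branch and the horizontal link with its branch have, respectively,

$$
Y=\lambda\Delta-\Delta'=\lambda(u^3-8u^2+12u-3),\qquad Z=YL_5-\Delta L_2^2 .
$$

Only the horizontal and vertical cycles through the junction wind around the cell. They share the junction, so at most one of them occurs in any term of the Bloch determinant. With $K_x,K_y$ the Bloch phases per cell,

$$
\det[\lambda-A_1(\vec K)]=R_0(\lambda)-2YL_6\cos K_x-2Z\cos K_y ,
$$

where $R_0$ does not depend on $\vec K$. A flat band therefore requires $Z=0$ together with $Y=0$ or $L_6=0$.

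If $Y=Z=0$, then $u=1$ or $\Delta=0$. At $u=1$ we have $Y=\pm2$. If $Y=\Delta=0$, then $\Delta'=0$, but $\Delta$ and $\Delta'$ have no common root.

If $L_6=Z=0$, note that $Z$ is an integer polynomial in $u$, and that the monic cubic $L_6$ is irreducible over the rationals. Then $L_6$ would divide $Z$ in $\mathbb Z[u]$. At $u=4$, however, $L_6=7$ and $Z=-39$.

Hence no singlon band is flat. ∎
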